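\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uint}{{[0,1]}}
\newcommand{\Cantor}{{\{0,1\}^{\N}}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\WTR}{\mathrm{W2R}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Luzin's (N) is $\Delta^1_1$-randomness reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a computable $f:\R\to\R$ has Luzin's property (N) if and only if it reflects $\Delta^1_1$-randomness, and if and only if it maps every null $\Pi^0_2(\emptyset'')$ set to a null set. Both characterizations are sharp. Reflection of $n$-randomness, or of weak-$n$-randomness, implies (N) exactly when $n\geq 4$. A real is $\Delta^1_1$-random exactly when all its preimages under computable functions with (N) are Martin-L\"of random. These results answer three questions of Pauly, Westrick and Yu.
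\end{abstract}

\section{Introduction}

A function has Luzin's property (N) if it maps Lebesgue null sets to null sets. It \emph{reflects} a randomness notion $R$ if $x$ is $R$-random whenever $f(x)$ is. Pauly, Westrick and Yu \cite{PWY} discovered that for computable $f:\R\to\R$, property (N) is equivalent to reflection of $\Pi^1_1$-randomness, to reflection of $\Delta^1_1(\KO)$-randomness, and to reflection of $\Delta^1_1$-randomness together with countability of almost all fibers. They also built a computable function that reflects $2$-randomness and fails (N).

This left a gap reaching from $\emptyset'$ to Kleene's $\KO$, about which they asked three questions \cite[Section 3.4]{PWY}. Does reflection of $\Delta^1_1$-randomness alone imply (N)? Does reflection of Martin-L\"of randomness relative to $\emptyset^{(\alpha)}$ imply (N), for $\alpha\geq 2$? Can a computable function fail (N) while mapping all null $\Pi^0_2(\emptyset')$ sets to null sets? We know of no progress on these questions since.

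We close the gap. The answer to the first question is yes, so the hypothesis on fibers can be dropped. Much more is true (Theorem \ref{theo:main}): a computable $f$ has (N) if and only if
\begin{equation}\label{eq:main}
f(x)\text{ is $\Delta^1_1$-random}\quad\Longrightarrow\quad x\text{ is weakly-$4$-random}.
\end{equation}
Thus a failure of (N) always has an arithmetical witness, even though (N) is a $\Pi^1_1$-complete property \cite{HPZZ} and there need not be a hyperarithmetic \emph{compact} witness \cite[Section 3.3]{PWY}.

Both sides of \eqref{eq:main} are at the right level. On the right, $3$-randomness is not enough (Theorem \ref{theo:separating}). So the answer to the second question is no for $\alpha=2$ and yes for $\alpha\geq3$, and the answer to the third is yes. The threshold lies exactly at $3$-randomness: any oracle above $\emptyset''$ that derandomizes even one $3$-random real is enough (Corollary \ref{cor:threshold}). On the left, not a single further real can be admitted (Theorem \ref{theo:range}).

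The proof in \cite{PWY} controls the fibers of $f$ through Martin's solution of Friedman's conjecture \cite{Martin}. We use instead the conditional measures that Lebesgue measure induces on the fibers. These go back to Rokhlin \cite{Rokhlin}, and their computability and randomness theory has been studied in \cite{AFR,BST}, among other places. Property (N) says that almost every fiber consists entirely of atoms of its conditional measure. We claim no novelty for this as a statement of measure theory. The point is that being an atom is arithmetical, whereas having a countable fiber is not.

\paragraph*{Overview of the paper}
Section \ref{sec:fibers} constructs the fiber measures and uses them to find simple witnesses for any failure of (N). Section \ref{sec:main} contains the main theorem and extends the $\Delta^1_1$ characterization to all hyperarithmetic functions $\R^n\to\R^m$. In Section \ref{sec:separating} we construct a function that reflects $3$-randomness and fails (N). Section \ref{sec:range} determines the oracles for which Martin-L\"of randomness reflection is equivalent to (N), and Section \ref{sec:outlook} records what remains open.

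\section{Measures on the fibers of a computable function}
\label{sec:fibers}

For background we refer to \cite{DH,Nies,CY}. Lebesgue measure, on $\R$ or on $\Cantor$, is $\lambda$. We write $\MLR(Z)$ for the reals that are Martin-L\"of random relative to $Z$, and $\WTR(Z)$ for those in no null $\Pi^0_2(Z)$ set. The $(n+1)$-random reals are $\MLR(\emptyset^{(n)})$, the weakly-$(n+2)$-random reals are $\WTR(\emptyset^{(n)})$, and weak-$1$-randomness is Kurtz randomness. Recall that $\MLR(Z')\subseteq\WTR(Z)\subseteq\MLR(Z)$, that $\Pi^0_1(Z')$ sets are $\Pi^0_2(Z)$, and that a $\Pi^0_2(Z)$ set of positive measure has a compact $\Pi^0_1(Z')$ subset of positive measure.

This section is devoted to the following dichotomy.

\begin{theorem}\label{theo:dichotomy}
If a computable $f:\R\to\R$ fails Luzin's (N), then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some null $\Pi^0_2(\emptyset')$ set has a non-null image.
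\item[(b)] For every $3$-random $r$ there is a null compact $\Pi^0_1(r\oplus\emptyset'')$ set $A$ such that $\lambda(f(A))>0$ and $r\leq_T x\oplus\emptyset'$ for all $x\in A$.
\end{enumerate}
\end{theorem}

We need one tool from computability theory and one from analysis.

\begin{fact}[Ku\v{c}era \cite{Kucera}]\label{fact:kucera}
If $K\subseteq\R$ is a $\Pi^0_1(Z)$ set of positive measure and $r\in\MLR(Z)$, then $K$ has an element whose fractional part is given by a tail of the binary expansion of $r$.
\end{fact}

Let $\phi_n(t)=2^n\max(0,1-2^n|t|)$. For a finite signed Borel measure $\mu$ on $\R$, the value $(\phi_n*\mu)(y)=\int\phi_n(t-y)\,d\mu(t)$ is a weighted average of the quotients $\mu((y-\delta,y+\delta))/2\delta$ over $0<\delta<2^{-n}$. So the standard differentiation theorems take the following form.

\begin{fact}[{\cite[Theorems 7.4, 7.14 and 7.15]{Rudin}}]\label{fact:diff}
The functions $\phi_n*\mu$ converge $\lambda$-almost everywhere to the density of the absolutely continuous part of $\mu$. If $\mu\geq0$, then the singular part of $\mu$ is concentrated on the set where $\phi_n*\mu\to\infty$, and
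\[\lambda(\{y\mid \exists n\ (\phi_n*\mu)(y)>\eps\})\leq 3\mu(\R)/\eps .\]
\end{fact}

Since we can treat the intervals $[j,j+1]$ separately, we fix a computable $f:\uint\to\R$ for the rest of this section.

\begin{definition}
For $y\in\R$ let $\nu_{y,n}$ be the measure on $\uint$ with density $x\mapsto\phi_n(f(x)-y)$. If these measures converge weakly to a finite measure, we call the limit $\nu_y$. A point $x$ is \emph{heavy} if $\nu_{f(x)}$ exists and $\nu_{f(x)}(\{x\})>0$.
\end{definition}

As $\nu_{y,n}$ is concentrated on the closed set $\{x\mid |f(x)-y|\leq2^{-n}\}$, the measure $\nu_y$ is concentrated on $f^{-1}(y)$.

\begin{lemma}\label{lem:disintegration}
There are uniformly $\Pi^0_1(\emptyset')$ sets $P_k\subseteq[-k,k]$ with conull union such that for each $k$:
\begin{enumerate}
\item For $y\in P_k$ the measure $\nu_y$ exists, and $\int g\,d\nu_y$ is computable uniformly from $y$, $\emptyset'$ and a rational polygonal function $g$.
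\item $\lambda(A\cap f^{-1}(P_k))=\int_{P_k}\nu_y(A)\,dy$ for all Borel $A\subseteq\uint$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the rational polygonal functions on $\uint$ as $g_0=1,g_1,\ldots$, and let $\mu_j$ be the image under $f$ of the signed measure $g_j\,d\lambda$. The functions
\[h_{j,n}(y)=\int g_j\,d\nu_{y,n}=(\phi_n*\mu_j)(y)\]
are uniformly computable. The sets
\[E_{j,l,N}=\{y\in(-k-1,k+1)\mid\exists m,n\geq N\ \ |h_{j,m}(y)-h_{j,n}(y)|>2^{-l}\}\]
are therefore uniformly $\Sigma^0_1$, and by Fact \ref{fact:diff} their measures decrease to $0$ as $N\to\infty$. Using $\emptyset'$ we find $N(j,l)$ with $\lambda(E_{j,l,N(j,l)})\leq2^{-k-j-l-2}$. Let $P_k=[-k,k]\setminus\bigcup_{j,l}E_{j,l,N(j,l)}$. Then $\lambda([-k,k]\setminus P_k)\leq 2^{-k}$.

On $P_k$, each sequence $(h_{j,n})_n$ converges at an $\emptyset'$-computable rate. In particular the total masses $h_{0,n}(y)$ are bounded in $n$. Since the $g_j$ are dense in $C\uint$, (1) follows.

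By Fact \ref{fact:diff}, the singular part of $\mu_0$ gives measure $0$ to $P_k$. As $|\mu_j|\leq\|g_j\|_\infty\mu_0$, each $\mu_j$ is absolutely continuous on $P_k$, where its density is $y\mapsto\int g_j\,d\nu_y$. Hence
\[\int_{f^{-1}(P_k)}g_j\,d\lambda=\mu_j(P_k)=\int_{P_k}\int g_j\,d\nu_y\,dy .\]
The two sides of (2) are thus finite measures that agree on all $g_j$, so they are equal.
\end{proof}

Let $B_k$ be the set of points of $f^{-1}(P_k)$ that are not heavy. For $x\in f^{-1}(P_k)$, Lemma \ref{lem:disintegration}(1) lets us approximate $\nu_{f(x)}([0,x])$ from above and $\nu_{f(x)}([0,x))$ from below, uniformly in $x$ and $\emptyset'$. The two values agree exactly when $x\in B_k$. It follows that $B_k$ is $\Pi^0_2(\emptyset')$, and that
\[\psi(x)=\big(f(x),\ \nu_{f(x)}([0,x])\big)\]
is $\emptyset'$-computable on $B_k$.

\begin{lemma}\label{lem:atomsN}
If $f(B_k)$ is null for every $k$, then $f$ has Luzin's (N).
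\end{lemma}
\begin{proof}
Let $A$ be a null Borel set. By Lemma \ref{lem:disintegration}(2), $\nu_y(A)=0$ for almost all $y\in P_k$. But if $y\in (P_k\cap f(A))\setminus f(B_k)$, then $A$ contains an atom of $\nu_y$. So $P_k\cap f(A)$ is null for every $k$.
\end{proof}

\begin{lemma}\label{lem:coding}
If $\lambda(B_k)>0$ for some $k$, then alternative (b) of Theorem \ref{theo:dichotomy} holds.
\end{lemma}
\begin{proof}
First consider any finite measure $\nu$ on $\uint$, with distribution function $\Theta(x)=\nu([0,x])$. If a compact set $C$ contains no atom of $\nu$, then
\begin{equation}\label{eq:quantile}
\nu(C)\leq\lambda(\Theta(C)).
\end{equation}
Indeed, $q(t)=\min\{x\mid\Theta(x)\geq t\}$ carries Lebesgue measure on $(0,\Theta(1)]$ to $\nu$, and $t=\Theta(q(t))$ whenever $q(t)$ is not an atom. So $q^{-1}(C)\subseteq\Theta(C)$.

Now choose a compact $\Pi^0_1(\emptyset'')$ set $C\subseteq B_k$ of positive measure. As $\psi$ is $\emptyset'$-computable on $C$, the image $D=\psi(C)\subseteq\R^2$ is a compact $\Pi^0_1(\emptyset'')$ set. For $y\in P_k$, apply \eqref{eq:quantile} to $\nu_y$ and $C\cap f^{-1}(y)$. It gives $\nu_y(C)\leq\lambda(\{t\mid(y,t)\in D\})$. Integrating over $P_k$, we see that the planar measure of $D$ is at least $\lambda(C)>0$.

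Write $D^t=\{y\mid(y,t)\in D\}$. By Fubini's theorem there is a rational $\eps>0$ for which $K=\{t\mid\lambda(D^t)\geq\eps\}$ has positive measure. Since $\lambda(D^t)$ can be approximated from above uniformly in $t$ and $\emptyset''$, the set $K$ is $\Pi^0_1(\emptyset'')$. Given a $3$-random $r$, Fact \ref{fact:kucera} provides $t\in K$ with $t\equiv_T r$. Put
\[A=\{x\in C\mid \nu_{f(x)}([0,x])=t\}.\]
This set is compact and $\Pi^0_1(r\oplus\emptyset'')$, and $f(A)=D^t$ has positive measure. Every $x\in A$ computes $t$ with the help of $\emptyset'$. Finally, \eqref{eq:quantile} gives $\nu_y(A)\leq\lambda(\{t\})=0$ for all $y\in P_k$, so $A$ is null by Lemma \ref{lem:disintegration}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dichotomy}]
After a translation, $f$ fails (N) on $\uint$. By Lemma \ref{lem:atomsN}, some $f(B_k)$ is not null. If $B_k$ is null we have (a), and otherwise Lemma \ref{lem:coding} gives (b).
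\end{proof}

At heavy points, tests can be pushed forward relative to any oracle. Recall that a $\Pi^1_1$-Martin-L\"of test is a Martin-L\"of test whose components are given by uniformly $\Pi^1_1$ sets of rational intervals \cite{HN}.

\begin{lemma}\label{lem:heavy}
Let $x$ be heavy. For every $Z$, if $f(x)\in\MLR(Z)$ then $x\in\MLR(Z)$. The same holds for $\Pi^1_1$-Martin-L\"of randomness.
\end{lemma}
\begin{proof}
Fix a rational $\eps$ with $0<\eps<\nu_{f(x)}(\{x\})$. For open $U\subseteq\uint$ let
\[U^*=\{y\mid\exists n\ \nu_{y,n}(U)>\eps\}.\]
This set is open, and an enumeration operator produces it from $U$. Fact \ref{fact:diff}, applied to the image of $\lambda\uhr U$ under $f$, gives $\lambda(U^*)\leq3\lambda(U)/\eps$. If $x\in U$, then $\liminf_n\nu_{f(x),n}(U)\geq\nu_{f(x)}(U)>\eps$ by weak convergence, so $f(x)\in U^*$. Hence if $(U_n)$ is a test of either kind that captures $x$, then for large enough $c$ the sequence $(U^*_{n+c})$ is a test of the same kind that captures $f(x)$.
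\end{proof}

\section{Luzin's (N) and higher randomness reflection}
\label{sec:main}

\subsection{Computable functions}

\begin{fact}[Sacks \cite{Sacks}; see \cite{CY}]\label{fact:sacks}
Every null $\Sigma^1_1$ set is contained in a null $\Delta^1_1$ set. A real is $\Delta^1_1(Z)$-random if and only if it belongs to $\MLR(\hat Z)$ for all $\hat Z\leq_h Z$.
\end{fact}

\begin{proposition}\label{prop:transfer}
Let $f:\R\to\R$ be computable with Luzin's (N), and let $y$ be $\Delta^1_1$-random. Then $f^{-1}(y)$ is countable. If $y\in\MLR(Z)$ then $f^{-1}(y)\subseteq\MLR(Z)$, and likewise for $\Pi^1_1$-Martin-L\"of randomness.
\end{proposition}
\begin{proof}
We may again restrict $f$ to $\uint$. Each $B_k$ is null by Lemma \ref{lem:coding}, so each $f(B_k)$ is a null $\Sigma^1_1$ set. By Fact \ref{fact:sacks}, $y$ lies in none of these sets. Also, $y$ lies in some $P_k$. So every preimage of $y$ is heavy. A finite measure has only countably many atoms, and Lemma \ref{lem:heavy} gives the rest.
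\end{proof}

In particular we recover Banach's theorem \cite{Banach} that almost all fibers of a continuous function with (N) are countable.

\begin{theorem}\label{theo:main}
For computable $f:\R\to\R$, the following are equivalent:
\begin{enumerate}
\item $f$ has Luzin's (N).
\item $f$ reflects $\Delta^1_1$-randomness.
\item $f$ reflects $\Delta^1_1(Z)$-randomness for some (equivalently, every) $Z$.
\item $f$ reflects $\Pi^1_1$-Martin-L\"of randomness.
\item Whenever $f(x)$ is $\Delta^1_1$-random, $x$ is weakly-$4$-random.
\item $f$ maps every null $\Pi^0_2(\emptyset'')$ set to a null set.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transfer} and Fact \ref{fact:sacks}, (1) implies (2), (4), and (3) for every $Z$. Clearly (2) implies (5).

Each of (3), (4) and (5) provides a conull set of reals all of whose preimages are weakly-$4$-random. The image of a null $\Pi^0_2(\emptyset'')$ set misses this conull set, so (6) follows.

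Finally, suppose that (1) fails. Apply Theorem \ref{theo:dichotomy}, using a $3$-random $r\leq_T\emptyset'''$ in alternative (b). We obtain a null set with non-null image that is either $\Pi^0_2(\emptyset')$ or $\Pi^0_1(\emptyset''')$. In both cases it is $\Pi^0_2(\emptyset'')$, so (6) fails.
\end{proof}

\subsection{Hyperarithmetic and continuous functions}

The equivalence of (1) and (2) needs neither continuity nor dimension one.

\begin{corollary}
A $\Delta^1_1$ function $f:\R^n\to\R^m$ has Luzin's (N) if and only if it reflects $\Delta^1_1$-randomness.
\end{corollary}
\begin{proof}
By Fact \ref{fact:sacks}, $f$ reflects $\Delta^1_1$-randomness if and only if it maps null $\Delta^1_1$ sets to null sets. Assume that it does; we must show (N).

Interleaving binary digits gives arithmetical measure-preserving injections of $\R^n$ and $\R^m$ onto conull subsets of $\R$, so we may take $n=m=1$. A $\Delta^1_1$ set can be approximated in measure from within by compact sets with hyperarithmetic codes, uniformly \cite{Sacks,CY}. Apply this to the sets $\{x\mid f(x)<q\}$, $q\in\mathbb Q$, and to their complements, as in the usual proof of Luzin's continuity theorem. We obtain a hyperarithmetic sequence of nonempty compact sets $K_j$, with conull union, on each of which $f$ is continuous.

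Extend $f\uhr K_j$ to a continuous $f_j:\R\to\R$ that is affine on the bounded components of $\R\setminus K_j$ and constant on the unbounded ones. Then $f_j$ is computable from some hyperarithmetic $Z$, and it maps null $\Delta^1_1$ sets to null sets. This covers all null $\Pi^0_2(Z'')$ sets, so $f_j$ has (N) by Theorem \ref{theo:main} relative to $Z$. Since $\R\setminus\bigcup_jK_j$ is a null $\Delta^1_1$ set, its image is null too. Hence $f$ has (N).
\end{proof}

Relativization also gives a statement of classical analysis.

\begin{corollary}
There is a Borel map assigning to each continuous $f:\uint\to\R$ a code of a null $G_\delta$ set $N_f$, such that $f$ has Luzin's (N) if and only if $f(N_f)$ is null. There is no such map with $F_\sigma$ in place of $G_\delta$.
\end{corollary}
\begin{proof}
Choose a name $p$ of $f$ in a Borel way, and let $N_f=\uint\setminus\MLR(p''')$. This set contains every null $\Pi^0_2(p'')$ subset of $\uint$, so Theorem \ref{theo:main} relative to $p$ applies. For compact $K$, the value $\lambda(f(K))$ is a Borel function of $(f,K)$. A Borel choice of $F_\sigma$ sets would therefore make (N) a Borel property, contrary to \cite{HPZZ}.
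\end{proof}

\section{Separating Luzin's (N) from $3$-randomness reflection}
\label{sec:separating}

We now show that $\emptyset''$ cannot be lowered in Theorem \ref{theo:main}(6), and that Martin-L\"of tests relative to $\emptyset''$ do not suffice either.

\begin{theorem}\label{theo:separating}
There is a computable $f:\R\to\R$ such that:
\begin{enumerate}
\item $f^{-1}(y)$ is uncountable for every $y\in\uint$. In particular, $f$ fails Luzin's (N).
\item $f$ reflects $\MLR(Z)$ for all $Z\leq_T\emptyset''$, and $\WTR(Z)$ for all $Z\leq_T\emptyset'$.
\end{enumerate}
\end{theorem}

By (2), this function maps all null $\Pi^0_2(\emptyset')$ sets to null sets.

\begin{corollary}\label{cor:levels}
Consider computable functions $\R\to\R$. For $n\geq1$, reflection of $n$-randomness implies Luzin's (N) if and only if $n\geq4$, and the same holds for weak-$n$-randomness. For $\alpha<\omega_1^{\mathrm{CK}}$, reflection of $\MLR(\emptyset^{(\alpha)})$ implies (N) if and only if $\alpha\geq3$.
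\end{corollary}
\begin{proof}
Reflection of a conull set of weakly-$4$-random reals implies Theorem \ref{theo:main}(6). The function of Theorem \ref{theo:separating} handles the other cases. It reflects Kurtz randomness because it maps null compact $\Pi^0_1$ sets to null sets, and these images are again $\Pi^0_1$.
\end{proof}

To locate the threshold within the interval from $\emptyset''$ to $\emptyset'''$, we use the following in relativized form.

\begin{fact}[Miller and Yu {\cite[Theorem 4.3]{MY}}]\label{fact:my}
Let $X\leq_T Z$. If $x\in\MLR(Z)$, $r\in\MLR(X)$ and $r\leq_Tx\oplus X$, then $r\in\MLR(Z)$.
\end{fact}

\begin{corollary}\label{cor:threshold}
Let $Z\geq_T\emptyset''$. Reflection of $\MLR(Z)$ implies Luzin's (N) for computable functions if and only if $\MLR(Z)\neq\MLR(\emptyset'')$.
\end{corollary}
\begin{proof}
If the two classes are equal, use Theorem \ref{theo:separating}. Otherwise fix a $3$-random $r\notin\MLR(Z)$, and suppose that $f$ fails (N). Theorem \ref{theo:dichotomy} gives a set with non-null image. This set is disjoint from $\MLR(Z)$: in case (a) because $Z\geq_T\emptyset''$, and in case (b) by Fact \ref{fact:my} with $X=\emptyset''$. Its image meets $\MLR(Z)$, so $f$ does not reflect $\MLR(Z)$.
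\end{proof}

\subsection{Idea of the construction}

We work in Cantor space, with a map that outputs some of the bits of its input in an adaptive order. Maps that shuffle input bits have been used to build one-way functions on the reals \cite{BZ}. A point in the fiber over $y$ is determined by $y$ and by the sequence $b$ of those bits that are never output.

At each stage, a finite set of strings protects an initial segment of the remaining bits, and the first unprotected bit is output. A string that is protected at almost all stages survives. This is a $\Sigma^0_2(y)$ condition, so the infinite sequences $b$ that occur are the paths through a $\Sigma^0_2(y)$ tree of our choice. Such a tree can have uncountably many paths, all of them random relative to $y''$. An argument in the style of van Lambalgen's theorem then shows that the input is random whenever $y$ is.

The idea of confining bad behaviour to a closed set of random points comes from \cite[Section 4]{PWY}. There the set is a fixed $\Pi^0_1(\emptyset')$ subset of the domain. Here it lives inside the fiber and varies with $y$.

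\subsection{From Cantor space to the line}

Let $I_\emptyset=\uint$, and let $I_{\sigma0}$ and $I_{\sigma1}$ be the leftmost and rightmost closed subintervals of $I_\sigma$ of length $2^{-n-1}(1+2^{-n})$, where $n=|\sigma|+1$. Let $e(x)$ be the point in $\bigcap_{\sigma\prec x}I_\sigma$. Then $e$ is a computable embedding of $\Cantor$ onto a fat Cantor set, and $\lambda(e(A))=\lambda(A)/2$ for Borel $A$. We write $0.y$ for the real with binary expansion $y$.

\begin{lemma}\label{lem:line}
For every computable $F:\Cantor\to\Cantor$ there is a computable $f:\R\to\R$ with $f(e(x))=0.F(x)$ such that:
\begin{enumerate}
\item If $F$ has Luzin's (N), so does $f$.
\item If $F$ reflects $\MLR(Z)$, so does $f$, and likewise for $\WTR(Z)$.
\end{enumerate}
Moreover, if $x$ is not Martin-L\"of random, then neither is $e(x)$.
\end{lemma}
\begin{proof}
Extend $e(x)\mapsto0.F(x)$ affinely across the gaps, and by constants outside $\uint$. The set $f(I_\sigma)$ lies in the convex hull of $\{0.F(x)\mid x\succ\sigma\}$, whose diameter tends to $0$ effectively as $|\sigma|\to\infty$. So $f$ is computable.

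On each component of the complement of $e(\Cantor)$, the function $f$ is either a computable constant or a computable invertible affine map. Such pieces have (N) and reflect the notions in (2). On $e(\Cantor)$, claim (1) is immediate. Claim (2) holds there because tests pull back along $y\mapsto0.y$ and along $e$.

For the last statement, replace each cylinder $[\sigma]$ of a test by an open interval around $I_\sigma$ of length $2^{1-|\sigma|}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:separating}}

\begin{lemma}\label{lem:tree}
There is a computable map assigning to each binary string $u$ a finite set $S(u)$ of binary strings, such that for every $y\in\Cantor$ the set
\[S_y=\{\tau\mid \tau\in S(y\uhr s)\text{ for all sufficiently large }s\}\]
is a tree, and its set of paths $[S_y]$ is an uncountable subset of $\MLR(y'')$.
\end{lemma}
\begin{proof}
The complement of a component of the universal test gives a tree $T_y$, uniformly computable from $y''$, with $[T_y]\subseteq\MLR(y'')$ and $\lambda([T_y])\geq1/2$. By the limit lemma, $T_y=\lim_tT_{y,t}$ for trees $T_{y,t}$ uniformly computable from $y'$. Let
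\[T^*_y=\{\tau\mid\exists t\geq|\tau|\ \ \tau\in T_{y,t}\}.\]
This is a uniformly $\Sigma^0_2(y)$ tree containing $T_y$. If $\tau\notin T_{y,t}$ for all $t\geq t_0$, then no extension of $\tau$ of length at least $t_0$ is in $T^*_y$. So $[T^*_y]=[T_y]$.

Write $\tau\in T_y^*\Leftrightarrow\exists a\,\forall s\ R(\tau,a,y\uhr s)$ with $R$ computable. Let $a(\tau,u)$ be the least $a\leq|u|$ such that $R(\tau,a,v)$ holds for all $v\preceq u$, or $|u|+1$ if there is none. Put $\tau$ into $S(u)$ if $|\tau|<|u|$ and $a(\tau,u)=a(\tau,u\uhr(|u|-1))$. The sequence $a(\tau,y\uhr s)$ is nondecreasing in $s$, and it is bounded exactly when $\tau\in T^*_y$. Hence $S_y=T^*_y$.
\end{proof}

\paragraph{Construction.}
For $z\in\Cantor$ let $d_u(z)$ be the least $m$ with $z\uhr m\notin S(u)$. For a bit $i$, let $\iota_{u,i}(z)$ be the result of inserting $i$ into $z$ directly after $z\uhr d_u(z)$. Inserting or deleting a bit at this place does not change $d_u$. So $\iota_{u,0}$ and $\iota_{u,1}$ are injections that halve measure, and their ranges are complementary clopen sets. The definition also gives:
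\begin{itemize}
\item[$(*)$] If $z$ and $z'$ agree on their first $n$ bits, then so do $\iota_{u,i}(z)$ and $\iota_{u,i}(z')$. If moreover $d_u(z)\leq n$, then the latter two agree on their first $n+1$ bits.
\end{itemize}

Let $G_\emptyset$ be the identity and $G_{ui}=G_u\circ\iota_{u,i}$. For each $s$, the ranges of the $G_u$ with $|u|=s$ partition $\Cantor$ into clopen sets, and each partition refines the previous one. Let $F(x)$ be the unique $y$ such that $x$ is in the range of every $G_{y\uhr s}$. Then $F$ is total and computable.

For $x\in F^{-1}(y)$ we write $x_s=G_{y\uhr s}^{-1}(x)$ and $m_s=d_{y\uhr s}(x_s)$. Thus $x_{s+1}$ arises from $x_s$ by deleting the bit $x_s(m_s)=y(s)$, and $d_{y\uhr s}(x_{s+1})=m_s$.

\begin{lemma}\label{lem:uncountable}
Every fiber of $F$ is uncountable.
\end{lemma}
\begin{proof}
Fix $y$ and $c\in[S_y]$, and let $x$ be an accumulation point of the sequence $G_{y\uhr s}(c)$. The ranges of the $G_{y\uhr s}$ are closed and decreasing, so $F(x)=y$.

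Let $\tau\prec c$. For large $s$, all prefixes of $\tau$ lie in $S(y\uhr s)$, so $\iota_{y\uhr s,y(s)}$ maps $[\tau]$ into itself. From then on the closed sets $G_{y\uhr s}([\tau])$ decrease, and so they contain $x$. That is, $\tau\prec x_s$ for large $s$. Therefore $x_s\to c$, and different paths $c$ yield different points $x$.
\end{proof}

\begin{lemma}\label{lem:coordinate}
Let $F(x)=y$. There is $c\in\MLR(y'')$ such that for every $\sigma\prec x$ there is $\tau\prec c$ with $G_{y\uhr s}([\tau])\subseteq[\sigma]$ for all sufficiently large $s$.
\end{lemma}
\begin{proof}
Let $m=\liminf_s m_s\in\N\cup\{\infty\}$. For each finite $n\leq m$, the string $x_s\uhr n$ is eventually constant. These limits are the initial segments of a sequence $b$ of length $m$.

If $m=\infty$, then for every $n$ and all large $s$ we have $m_s>n$, so that $b\uhr n=x_s\uhr n\in S(y\uhr s)$. Thus $b\in[S_y]\subseteq\MLR(y'')$, and we let $c=b$. If $m$ is finite, we let $c$ be any element of $\MLR(y'')$ extending $b$.

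Given $\sigma\prec x$, let $n_s$ count the bits of $\sigma$ not yet deleted at stage $s$. That is, $n_0=|\sigma|$, and $n_{s+1}$ is $n_s-1$ if $m_s<n_s$ and $n_s$ otherwise. In both cases $(*)$ shows that $\iota_{y\uhr s,y(s)}$ maps $[x_{s+1}\uhr n_{s+1}]$ into $[x_s\uhr n_s]$. By induction,
\[G_{y\uhr s}([x_s\uhr n_s])\subseteq[\sigma]\quad\text{for all }s.\]
The sequence $(n_s)$ is eventually equal to some $n$, and from then on $m_s\geq n$. Hence $n\leq m$, and $\tau=b\uhr n$ is as required.
\end{proof}

\begin{lemma}\label{lem:reflects}
$F$ reflects $\MLR(Z)$ for $Z\leq_T\emptyset''$ and $\WTR(Z)$ for $Z\leq_T\emptyset'$.
\end{lemma}
\begin{proof}
Let $F(x)=y$, and take $c$ from Lemma \ref{lem:coordinate}. Let $U$ be a $\Sigma^0_1(Z)$ set, presented by a $Z$-c.e.\ set of strings $\sigma$. We associate two kinds of open sets with $U$.

First, $u\mapsto\lambda(G_u^{-1}(U))=2^{|u|}\lambda(U\cap F^{-1}([u]))$ is a martingale with initial value $\lambda(U)$. So for rational $\eps>0$ the set
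\[V(U,\eps)=\{w\in\Cantor\mid\exists s\ \lambda(G_{w\uhr s}^{-1}(U))>\eps\}\]
has measure at most $\lambda(U)/\eps$. It is uniformly $\Sigma^0_1(Z)$.

Second, let $W(U)$ be the union of all $[\tau]$ such that, for some $\sigma$ enumerated into $U$, we have $G_{y\uhr s}([\tau])\subseteq[\sigma]$ for all sufficiently large $s$. The inclusion is decidable from $y\uhr s$, $\tau$ and $\sigma$, so $W(U)$ is uniformly $\Sigma^0_1(Z\oplus y')$. By the choice of $c$, if $x\in U$ then $c\in W(U)$. Since $W(U)\subseteq\liminf_sG_{y\uhr s}^{-1}(U)$, Fatou's lemma gives
\begin{equation}\label{eq:fatou}
y\notin V(U,\eps)\quad\Longrightarrow\quad\lambda(W(U))\leq\eps .
\end{equation}

Suppose that $Z\leq_T\emptyset''$ and $y\in\MLR(Z)$, but $x\in\bigcap_nU_n$ for uniformly $\Sigma^0_1(Z)$ sets with $\lambda(U_n)\leq4^{-n}$. The sets $V(U_n,2^{-n})$ form a Solovay test relative to $Z$, so $y$ lies in only finitely many of them. By \eqref{eq:fatou}, a tail of $(W(U_n))_n$ is a Martin-L\"of test relative to $y''$. It captures $c$, a contradiction.

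Suppose that $Z\leq_T\emptyset'$ and $y\in\WTR(Z)$, but $x\in\bigcap_nU_n$ for uniformly $\Sigma^0_1(Z)$ sets with $\lambda(U_n)\to0$. For each rational $\eps>0$, the $\Pi^0_2(Z)$ set $\bigcap_nV(U_n,\eps)$ is null, so it omits $y$. By \eqref{eq:fatou}, $\bigcap_nW(U_n)$ is a null $\Pi^0_2(y')$ set. It contains $c$, contradicting $\MLR(y'')\subseteq\WTR(y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:separating}]
Apply Lemma \ref{lem:line} to $F$. Lemma \ref{lem:uncountable} gives the uncountable fibers, and then (N) fails by Proposition \ref{prop:transfer}. Lemma \ref{lem:reflects} gives (2).
\end{proof}

\section{Luzin's (N) reflects nothing below $\Delta^1_1$-randomness}
\label{sec:range}

It remains to show that the hypothesis of \eqref{eq:main} cannot be weakened. As in the $\Pi^1_1$-completeness proof of \cite{HPZZ}, we code the paths of a tree into an effectively null set.

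\begin{theorem}\label{theo:range}
A real $y$ is $\Delta^1_1$-random if and only if, for every computable $f:\R\to\R$ with Luzin's (N), all elements of $f^{-1}(y)$ are Martin-L\"of random.
\end{theorem}
\begin{proof}
The forward direction is part of Proposition \ref{prop:transfer}. For the converse, let $y$ be not $\Delta^1_1$-random. If $y$ is not Martin-L\"of random, take the identity for $f$. Otherwise, after an integer translation, $y=0.Y$ for a Martin-L\"of random $Y$ in a null $\Delta^1_1$ set $H\subseteq\Cantor$. Fix a computable tree $T$ with
\[H=\{w\mid\exists p\in\N^\N\ \forall n\ (w\uhr n,p\uhr n)\in T\}.\]
Cut $Y$ into blocks $Y_1Y_2\ldots$ with $|Y_s|=s$. Since $Y$ is random, there is $s_0\geq1$ with $Y_s\neq0^s$ for all $s>s_0$.

\emph{Construction.} We describe a computable $F:\Cantor\to\Cantor$. It stores a string $\tau\in\N^{<\N}$, initially empty, and a counter $j$, initially $0$. It begins by copying $1+\cdots+s_0$ input bits to the output. Then it runs rounds $s=s_0+1,s_0+2,\ldots$. In round $s$, let $u$ be the output so far, and note that $|u|>|\tau|$. The machine reads the next $s$ input bits.
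\begin{itemize}
\item If they are all $0$ and $(u\uhr(|\tau|+1),\tau j)\in T$, it \emph{discards} them, replaces $\tau$ by $\tau j$, resets $j$ to $0$, and copies the following $s$ input bits to the output.
\item Otherwise it copies the bits it has read, and increases $j$ by $1$.
\end{itemize}

\emph{$F$ has (N).} If an input causes infinitely many discards, then the strings $\tau$ converge to a witness that the output lies in the null set $H$. The remaining inputs are covered by countably many sets on each of which $F$ has the form $\sigma z\mapsto\sigma'z$ for fixed strings $\sigma,\sigma'$. Such maps have (N).

\emph{$Y$ has a non-random preimage.} Let $p$ witness $Y\in H$. Feed the blocks of $Y$ to the machine, but insert $0^s$ before $Y_s$ in each round $s$ that begins with $j=p(|\tau|)$. By induction, $\tau$ is always a prefix of $p$, and exactly the inserted blocks are discarded. The resulting input $X$ therefore satisfies $F(X)=Y$ and causes infinitely many discards. The inputs causing a discard in round $s$ form a uniformly computable clopen set of measure at most $2^{-s}$. So $X$ fails a Solovay test.

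Lemma \ref{lem:line} now gives a computable $f$ with (N) that maps the non-random point $e(X)$ to $y$.
\end{proof}

\begin{corollary}\label{cor:oracles}
For any oracle $Z$, the following are equivalent:
\begin{enumerate}
\item A computable function has Luzin's (N) if and only if it reflects $\MLR(Z)$.
\item Every computable function with Luzin's (N) reflects $\MLR(Z)$.
\item Every element of $\MLR(Z)$ is $\Delta^1_1$-random.
\end{enumerate}
\end{corollary}
\begin{proof}
That (1) implies (2) is trivial, and (2) implies (3) by Theorem \ref{theo:range}. Assume (3). Then (N) implies reflection of $\MLR(Z)$ by Proposition \ref{prop:transfer}, and reflection of $\MLR(Z)$ implies Theorem \ref{theo:main}(6).
\end{proof}

Each $\MLR(\emptyset^{(\alpha)})$ with $\alpha<\omega_1^{\mathrm{CK}}$ has hyperarithmetic elements. So for $3\leq\alpha<\omega_1^{\mathrm{CK}}$, reflection of $\MLR(\emptyset^{(\alpha)})$ is strictly stronger than (N). More generally, Theorem \ref{theo:range} shows that $\Delta^1_1$-randomness is the weakest notion implying Martin-L\"of randomness whose reflection characterizes (N).

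\section{Outlook}
\label{sec:outlook}

\paragraph*{Oracles incomparable with $\emptyset''$}
Corollary \ref{cor:oracles} covers all oracles. For the one-way implication from reflection of $\MLR(Z)$ to (N), Theorem \ref{theo:separating} and Corollary \ref{cor:threshold} decide all $Z$ that are Turing comparable with $\emptyset''$, but we have no characterization for arbitrary $Z$. In particular, we do not know whether $\MLR(Z)\subsetneq\MLR(\emptyset'')$ suffices without the assumption $Z\geq_T\emptyset''$. The obstacle is that decoding $r$ in Theorem \ref{theo:dichotomy}(b) uses $\emptyset'$.

\paragraph*{Functions with countable fibers}
If almost all fibers of a computable $f$ are countable, then almost every $\nu_y$ is purely atomic, so the sets $B_k$ are null. For such $f$, Lemma \ref{lem:atomsN} shows that null $\Pi^0_2(\emptyset')$ sets already detect any failure of (N). For functions of bounded variation, null $\Pi^0_2$ sets are enough \cite[Section 5]{PWY}. It would be interesting to know which regularity conditions on $f$ account for this last jump.

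\end{document}
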